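\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbf E}\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}
\newcommand{\sub}{\subseteq}
\newcommand{\ip}[1]{\langle #1\rangle}
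\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\title[Rigidity of strongly ergodic, non-distal actions]{Algebraic closure and rigidity of strongly ergodic, non-distal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ibarlucía and Tsankov showed that the distal factors of a strongly ergodic action of a countable group are algebraic in the sense of model theory, and deduced rigidity results for weak containment. We compute the existential algebraic closure in an arbitrary system and find the exact class of extensions for which their theorem holds. The rigidity results extend to this class, which we call weakly distal. We then prove that every separable, strongly ergodic action of a non-abelian free group has a weakly distal extension. The extension can be chosen relatively mixing and with no strongly ergodic self-joining other than the diagonal. If the action is free, it can instead be chosen compact.
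\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A measure-preserving system is \emph{distal} if it can be built from the one-point system by a transfinite sequence of compact extensions. Furstenberg~\cite{Fu} and Zimmer~\cite{Zi} showed that every ergodic system is a weakly mixing extension of its largest distal factor.

Distal systems also have a special place in the theory of \emph{weak containment}, introduced by Kechris~\cite{Ke}. One writes $\cX<_w\cY$ if $\cX$ embeds in an ultrapower of $\cY$, and calls two systems \emph{weakly equivalent} if each is weakly contained in the other. This is usually far weaker than being a factor: for instance, every free action of an infinite group weakly contains the Bernoulli shifts~\cite{AW}. However, a distal system that is weakly contained in a strongly ergodic one is a factor of it. This was proved by Abért and Elek~\cite{AE} in the profinite case and by Ioana and Tucker-Drob~\cite{ITD} in general, and the latter authors suggested that their result was likely optimal. Ibarlucía and Tsankov~\cite{IT} went further. They showed that strongly ergodic, distal systems are \emph{coalescent} (all endomorphisms are invertible), have compact automorphism groups, and are isomorphic as soon as they are weakly equivalent.

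We weaken the hypothesis of distality in these theorems. Given an extension $\cW\sub\cY$, let $\cY^\infty_\cW$ be the relatively independent joining of countably many copies of $\cY$ over $\cW$. It is ergodic exactly when the extension is weakly mixing. We say that the extension is \emph{expanding} if $\cY^\infty_\cW$ is \emph{strongly} ergodic. An extension $\cZ\sub\cX$ of strongly ergodic systems is \emph{weakly distal} if
\[
  \cX\sub\cY,\quad \cZ\sub\cW\sub\cY,\quad \cW\sub\cY\text{ expanding}
  \quad\Longrightarrow\quad \cX\sub\cW .
\]
When $\cZ$ is trivial, we call $\cX$ a weakly distal system. Distal extensions satisfy this implication even with ``weakly mixing'' in place of ``expanding'' \cite[Section~6]{IT}. Thus the next theorem contains the results quoted above.

\begin{theorem}\label{th:rigidity}
Let $\Gamma$ be a countable group and let $\cX$ be a strongly ergodic, weakly distal $\Gamma$-system.
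\begin{enumerate}
\item $\cX$ is coalescent and $\Aut(\cX)$ is compact.
\item $\cX$ is a factor of every strongly ergodic system that weakly contains it.
\item Every weakly distal system weakly equivalent to $\cX$ is isomorphic to $\cX$.
\end{enumerate}
\end{theorem}

The definition alone does not show how much has been gained. Our main ergodic-theoretic result is that, for free groups, every separable, strongly ergodic system is a factor of one to which Theorem~\ref{th:rigidity} applies.

\begin{theorem}\label{th:free}
Let $\Gamma$ be a countable, non-abelian free group and let $\cX_0$ be a separable, strongly ergodic $\Gamma$-system.
\begin{enumerate}
\item $\cX_0$ has a separable, strongly ergodic, relatively mixing extension $\cX$ that admits at most one embedding into any strongly ergodic system.
\item If $\cX_0$ is free, it has a strongly ergodic extension $\cX$ by a compact metrizable group $K$ such that any two embeddings of $\cX$ into a strongly ergodic system differ by an element of $K$.
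\end{enumerate}
In both cases $\cX$ is weakly distal. Item {\rm(ii)} holds more generally for $\Gamma=G*\F_2$, where $G$ is any countable group.
\end{theorem}

If $\cX_0$ is a Bernoulli shift, (i) gives a free, mixing system that satisfies all the conclusions of Theorem~\ref{th:rigidity} and has no non-trivial endomorphisms. Every system weakly equivalent to it has $\cX_0$ as a factor. These examples are far from distal. Indeed, the \emph{weak compactness} of Ozawa and Popa~\cite{OP} is an orbit equivalence invariant which holds for distal systems, by a result of Chifan and Peterson (see~\cite{CF}). It passes to factors and fails for Bernoulli shifts of non-amenable groups \cite[Section~4.6.1]{Bo}, so it fails for $\cX$.

The result behind the rigidity theorem of \cite{IT} is model-theoretic: if $\cY$ is strongly ergodic, every distal extension of a factor $\cZ$ inside $\cY$ lies in the algebraic closure $\acl^\cY(\cZ)$, and in fact in its existential part $\acl_\exists^\cY(\cZ)$. We replace this lower bound by an exact description, which needs no ergodicity assumption, and we show that weak distality is the optimal hypothesis.

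\begin{theorem}\label{th:acl}
Let $\Gamma$ be a countable group and let $\cZ\sub\cX$ be $\Gamma$-systems.
\begin{enumerate}
\item $\acl_\exists^\cX(\cZ)$ is the smallest factor $\cC$ of $\cX$ containing $\cZ$ such that $\cX$ is existentially closed in $\cX\otimes_\cC\cX$. For this factor, $\cX^\infty_\cC<_w\cX$.
\item Suppose that $\cX$ is strongly ergodic. Then $\cX\sub\acl^\cY(\cZ)$ for every strongly ergodic $\cY\supseteq\cX$ if and only if $\cZ\sub\cX$ is weakly distal. The same holds for $\acl_\exists$.
\end{enumerate}
\end{theorem}

The link between algebraic closure and relatively independent joinings comes from the stability-theoretic argument in \cite[Section~6]{IT}. To obtain an equality, we apply the splitting argument of Jacobs, de~Leeuw and Glicksberg~\cite{dLG} to the embeddings of $\cX$ into its ultrapowers.

The proof of Theorem~\ref{th:free} starts from an observation underlying \cite{ITD}: two almost equivariant maps from a strongly ergodic system to a compact group differ by an almost constant function. We take the product of $\cX_0$ with translations on infinitely many compact groups, and we perturb the $n$-th translation on a set of small measure, by a group element that encodes the current point of $\cX_0$. Given two copies of the resulting system, a counting argument shows that some of their perturbations must coincide. This forces the two copies of $\cX_0$ to be equal.

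Theorem~\ref{th:free} needs some assumption on the group: it fails for infinite groups with property~(T) and for non-amenable groups with infinite center. We do not determine the exact class of groups for which it holds. We also leave the following open, although Proposition~\ref{p:converse} gives a positive answer if weak containment over a common factor is allowed.

\begin{question}
For free groups, does the conclusion of Theorem~\ref{th:rigidity}(ii) characterize the weakly distal systems among the strongly ergodic ones?
\end{question}

Section~\ref{s:setting} fixes the setting. In Section~\ref{s:acl} we compute the existential algebraic closure, and in Section~\ref{s:wd} we prove Theorem~\ref{th:rigidity} and finish the proof of Theorem~\ref{th:acl}. Section~\ref{s:compact} provides the compact groups used in Theorem~\ref{th:free}, whose two parts are proved in Sections~\ref{s:defects} and~\ref{s:mixing}. Section~\ref{s:T} discusses other groups.

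\section{The model-theoretic setting}\label{s:setting}

\subsection{Systems, ultrapowers and algebraic closure}

Throughout, $\Gamma$ is a countable group. A \emph{system} is a probability measure algebra with an action of $\Gamma$, viewed as a metric structure as in \cite[Section~2]{IT}; see \cite{BBHU} for continuous logic. Factors are substructures, and a \emph{$\cZ$-embedding} is an embedding that fixes the factor $\cZ$ pointwise. Systems need not be separable. A separable system $\cX$ is realized on a standard probability space $(X,\mu)$, and embeddings between separable systems correspond to factor maps. We write $\E_\cZ$ for conditional expectation and $\otimes_\cZ$ for the relatively independent joining.

Every elementary extension of $\cY$ embeds over $\cY$ into an ultrapower of $\cY$, so we may use either as the target of an embedding. A system $\cX$ is \emph{existentially closed} in $\cY\supseteq\cX$ if $\cY$ has an $\cX$-embedding into an ultrapower of $\cX$. Inside $\cX\otimes_\cC\cX$, we identify $\cX$ with the first copy.

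The \emph{algebraic closure} $\acl^\cX(\cZ)$ is the union of the compact sets $A\sub\cX$ for which $d(\cdot,A)$ is a uniform limit of formulas with parameters in $\cZ$. It is unchanged in elementary extensions. If only $\inf$-formulas are allowed, that is, formulas $\inf_{\bar y}\phi(x,\bar y)$ with $\phi$ quantifier-free, one obtains $\acl_\exists^\cX(\cZ)$.

\subsection{Strong ergodicity}

A sequence of sets $(A_n)$ is \emph{almost invariant} if $\mu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Gamma$. A system is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ for every such sequence. We will use four standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item A system weakly contained in a strongly ergodic one is strongly ergodic. This applies to factors and to elementary extensions.
\item An ergodic system that is not strongly ergodic has an almost invariant sequence with $\mu(A_n)\to1/2$ (\cite{JS}; see also \cite[Section~3]{BT}).
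\item A strongly ergodic system of an amenable group is finite \cite{Sc}.
\item If $\Gamma$ is non-amenable, the product of a strongly ergodic system $\cX$ with a Bernoulli shift is strongly ergodic. Indeed, the orthogonal complement of $L^2(\cX)$ is contained in a multiple of the regular representation.
\end{enumerate}

\begin{lemma}\label{l:atom}
Let $0<\eta\le1/3$. A probability algebra with no element of measure in $[\eta,1-\eta]$ has an atom of measure greater than $1-\eta$.
\end{lemma}
\begin{proof}
The elements of measure less than $\eta$ are closed under finite unions. Their supremum has measure at most $\eta$, hence less than $\eta$, and its complement is an atom.
\end{proof}

\begin{lemma}\label{l:perturb}
Let $\Gamma\curvearrowright(X,\mu)$ be strongly ergodic and let $S$ generate $\Gamma$. There are a finite set $Q\sub S$ and $\delta\in(0,1)$ with the following property. Suppose that in a second measure-preserving action of $\Gamma$ on $(X,\mu)$, each $s\in Q$ acts as in the first outside a set of measure at most $\delta$. Then the second action has an ergodic component of measure greater than $3/4$. If it is ergodic, it is strongly ergodic.
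\end{lemma}
\begin{proof}
Choose $Q$ and $\delta$ so that $\max_{s\in Q}\mu(sA\triangle A)\ge3\delta$ whenever $1/4\le\mu(A)\le3/4$. For the second action, the same holds with $\delta$ in place of $3\delta$. Apply Lemma~\ref{l:atom} to its invariant sets, and use (S2) for the last assertion.
\end{proof}

\section{Self-joinings and existential algebraic closure}\label{s:acl}

If $\theta$ is an embedding of $\cX$ into an elementary extension of $\cY$, we define a contraction
\[
  T_\theta=\E_\cY\circ\theta\colon L^2(\cX)\to L^2(\cY).
\]
Note that $\|T_\theta f\|=\|f\|$ if and only if $\theta f\in L^2(\cY)$.

\begin{lemma}\label{l:compose}
Let $\theta\colon\cX\to\cY^U$ and $\theta'\colon\cY\to\cV^{U'}$ be embeddings into ultrapowers, and let $\psi=(\theta')^U\circ\theta\colon\cX\to(\cV^{U'})^U$. Then $T_\psi=T_{\theta'}T_\theta$.
\end{lemma}
\begin{proof}
Let $f\in L^\infty(\cX)$ and $g\in L^2(\cV)$. Represent $\theta f$ by a bounded family $(f_i)$ in $L^\infty(\cY)$. Then
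\[
  \ip{\psi f,g}=\lim_U\ip{\theta'f_i,g}=\lim_U\ip{f_i,T_{\theta'}^*g}
  =\ip{T_\theta f,T_{\theta'}^*g}.\qedhere
\]
\end{proof}

Now fix $\cZ\sub\cX$. Let $\theta$ range over the $\cZ$-embeddings of $\cX$ into its own elementary extensions, and let $\cS$ be the set of all the operators $T_\theta$. By the lemma, $\cS$ is a semigroup, and it contains the identity. It is compact in the weak operator topology, because an ultralimit of operators $T_{\theta_i}$ is the operator of the ultraproduct of the embeddings $\theta_i$. Define
\[
  \cC=\{a\in\cX:\theta(a)\in\cX\text{ for all }\theta\}.
\]
This is a factor containing $\cZ$, and
\begin{equation}\label{e:C}
  L^2(\cC)=\{f\in L^2(\cX):\|Tf\|=\|f\|\text{ for all }T\in\cS\}.
\end{equation}

\begin{lemma}\label{l:idempotent}
The conditional expectation $\E_\cC$ belongs to $\cS$.
\end{lemma}
\begin{proof}
The idempotents of $\cS$ are contractions, hence orthogonal projections. A decreasing chain of them converges strongly to another one, so there is a minimal idempotent $P$. Let $T\in\cS$. By the Ellis--Numakura lemma, the compact semigroup $\cS TP$ contains an idempotent $P'=RTP$, with $R\in\cS$. As $P'P=P'$, minimality gives $RTP=P$. Thus $T$ is isometric on the range of $P$. By \eqref{e:C}, this range is contained in $L^2(\cC)$. The reverse inclusion follows from \eqref{e:C} with $T=P$.
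\end{proof}

For $a\in\cC$, let $O(a)\sub\cX$ be the set of all $\theta(a)$. The set $\cS1_a$ is weakly compact and lies on a sphere of $L^2(\cX)$, so it is compact in norm. Hence $O(a)$ is compact.

\begin{lemma}\label{l:C-is-acl}
We have $\cC=\acl_\exists^\cX(\cZ)$.
\end{lemma}
\begin{proof}
Suppose that $a\in A$, where $A$ is compact and $d(\cdot,A)$ is a uniform limit of $\inf$-formulas over $\cZ$. Since $A$ is compact, this limit is still the distance to $A$ in any elementary extension. Embeddings do not increase the values of $\inf$-formulas, so $\theta(a)\in A$ for every $\theta$. Thus $a\in\cC$.

Conversely, let $a\in\cC$ and $A=O(a)$. Let $\Phi$ be the set of non-negative $\inf$-formulas over $\cZ$ that vanish at $a$. They all vanish on $A$, and $\Phi$ is closed under $\max$ up to equivalence. If $b$ is a common zero of $\Phi$ in an elementary extension of $\cX$, then the quantifier-free diagram of $\cX$ over $\cZ$, with $b$ in place of $a$, is approximately finitely satisfiable there. So $b=\theta(a)$ for some $\theta$, that is, $b\in A$.

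By the compactness theorem, for each $\varepsilon>0$ there are $\phi\in\Phi$ and $\delta>0$ such that $\phi(y)<\delta$ implies $d(y,A)<\varepsilon$. As $d\le1$, we get
\[
  d(x,A)-\varepsilon\le\inf_y\bigl(d(x,y)+\phi(y)/\delta\bigr)\le d(x,A).
\]
The middle term is an $\inf$-formula over $\cZ$, so $a\in\acl_\exists^\cX(\cZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acl}(i)]
Let $\cZ\sub\cB\sub\cX$. The equality $T_\theta=\E_\cB$ says that the joining of $\cX$ and $\theta(\cX)$ is $\cX\otimes_\cB\cX$. So $\cX$ is existentially closed in $\cX\otimes_\cB\cX$ if and only if $\E_\cB\in\cS$. This holds for $\cB=\cC$ by Lemma~\ref{l:idempotent}, and it implies $\cC\sub\cB$ by \eqref{e:C}. Together with Lemma~\ref{l:C-is-acl}, this proves the first assertion.

For the second, fix $\theta\colon\cX\to\cX^U$ with $T_\theta=\E_\cC$. If $\cX'$ is any elementary extension of $\cX$, we may view $\theta$ as an embedding into $(\cX')^U\supseteq\cX^U$. For $f\in L^\infty(\cX)$ and $g\in L^2(\cX')$,
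\[
  \ip{\theta f,g}=\ip{\theta f,\E_\cX g}=\ip{\E_\cC f,g}.
\]
Thus $(\cX')^U$ contains $\cX'\otimes_\cC\cX$. By induction, all finite relative powers of $\cX$ over $\cC$ embed in elementary extensions of $\cX$. Hence $\cX^\infty_\cC<_w\cX$.
\end{proof}

The next corollary needs no ergodicity. The argument for coalescence is the one indicated in \cite[Section~6]{IT}.

\begin{cor}\label{c:core}
If $\cX=\acl_\exists^\cX(\cZ)$, then every $\cZ$-embedding $\cX\to\cX$ is onto, and these embeddings form a compact group. If moreover $\cZ$ is trivial, $\cX$ is a factor of every system weakly equivalent to it.
\end{cor}
\begin{proof}
A $\cZ$-embedding $\cX\to\cX$ maps each compact set $O(a)$ isometrically into itself, hence onto itself. So it is surjective. The set of these embeddings is closed in $\prod_aO(a)$, hence compact. Finally, let $\theta\colon\cX\to\cY^U$ and $\theta'\colon\cY\to\cX^{U'}$ be embeddings. Then $T_{\theta'}T_\theta\in\cS$ is an isometry by \eqref{e:C}. Therefore $T_\theta$ is an isometry and $\theta(\cX)\sub\cY$.
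\end{proof}

\section{Weakly distal extensions}\label{s:wd}

The following equivalences include Theorem~\ref{th:acl}(ii). Sets of embeddings carry the topology of pointwise convergence.

\begin{theorem}\label{th:equiv}
Let $\cZ\sub\cX$ with $\cX$ strongly ergodic. The following are equivalent.
\begin{enumerate}
\item The extension $\cZ\sub\cX$ is weakly distal.
\item $\cX\sub\acl_\exists^\cY(\cZ)$ for every strongly ergodic $\cY\supseteq\cX$.
\item $\cX\sub\acl^\cY(\cZ)$ for every strongly ergodic $\cY\supseteq\cX$.
\item For every strongly ergodic $\cY\supseteq\cZ$, every $\cZ$-embedding of $\cX$ into an ultrapower of $\cY$ takes values in $\cY$.
\item For every strongly ergodic $\cY\supseteq\cZ$, the set of $\cZ$-embeddings $\cX\to\cY$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The extension $\acl_\exists^\cY(\cZ)\sub\cY$ is expanding, by Theorem~\ref{th:acl}(i) and (S1).

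(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). The ultrapower $\cY^U$ is strongly ergodic, so the image of $\cX$ lies in $\acl^{\cY^U}(\cZ)=\acl^\cY(\cZ)\sub\cY$.

(iv)$\Rightarrow$(v). Let $(\theta_i)$ be a family of $\cZ$-embeddings $\cX\to\cY$ and $U$ an ultrafilter on the index set. The induced embedding $\cX\to\cY^U$ takes values in $\cY$, which means that $(\theta_i)$ converges along $U$.

(v)$\Rightarrow$(i). Suppose that $\cW\sub\cY$ is expanding, $\cZ\sub\cW$, $\cX\sub\cY$, and $a\in\cX\setminus\cW$. The coordinate embeddings $\cX\to\cY^\infty_\cW$ fix $\cZ$, and they send $a$ to elements at mutual distance $2\|1_a-\E_\cW1_a\|_2^2>0$. This contradicts (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
Item (i) follows from Theorem~\ref{th:equiv}(ii) with $\cY=\cX$ and Corollary~\ref{c:core}. Item (ii) follows from Theorem~\ref{th:equiv}(iv). In (iii), each of the two systems embeds in the other by (ii), and the embeddings are onto by coalescence.
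\end{proof}

Condition (iv) asks that a given embedding into an ultrapower take values in $\cY$. For free groups it is enough to ask that \emph{some} embedding into $\cY$ exist, provided that one allows a change of base.

\begin{prop}\label{p:converse}
Let $\Gamma=G*\ip a$, with $G$ non-trivial and $a$ of infinite order. A separable, strongly ergodic system $\cX$ is weakly distal if and only if the following holds. Whenever $\cV$ and $\cY$ are strongly ergodic extensions of a system $\cW$, $\cV$ is generated by $\cW$ and a copy of $\cX$, and $\cV$ has a $\cW$-embedding into an ultrapower of $\cY$, then $\cV$ has a $\cW$-embedding into $\cY$.
\end{prop}
\begin{proof}
Necessity follows from Theorem~\ref{th:equiv}(iv). Suppose that $\cX$ is not weakly distal, and take an expanding extension $\cW\sub\cV$ with $\cX\sub\cV$ and $\cX\not\sub\cW$. Replace $\cW$ by the factor generated by $\E_\cW(L^\infty(\cX))$, and $\cV$ by the factor generated by $\cX$ and the new $\cW$. This replaces $\cV^\infty_\cW$ by one of its factors, and makes $\cV$ separable. Multiplying $\cW$ and $\cV$ by a Bernoulli shift, we may also assume, by (S4), that $a$ is aperiodic on $W$.

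The fibers of $\cV^\infty_\cW$ over $\cW$ are non-atomic. By Rokhlin's skew-product theorem \cite[Chapter~3]{Gl}, we can realize this system on $W\times[0,1]$, with $a(w,t)=(aw,c(w)t)$. The diagonal action on $W\times[0,1]^\N$ is again isomorphic to $\cV^\infty_\cW$. Let $\delta$ be given by Lemma~\ref{l:perturb} for this action and the generating set $G\cup\{a\}$. Choose sets $E_n\sub W$, each meeting almost every $a$-orbit, whose measures have sum at most $\delta$.

Let $\tau$ be a weakly mixing transformation of $[0,1]$. Define $h_n\colon W\to\Aut([0,1])$ by $h_n=1$ on $aE_n$ and $h_n(aw)=\tau h_n(w)c(w)^{-1}$ for $w\notin E_n$. Then $c_n(w)=h_n(aw)^{-1}\tau h_n(w)$ agrees with $c(w)$ outside $E_n$. Let $\cY_\tau$ be the system on $W\times[0,1]^\N$ in which $G$ acts as before and $a$ acts through $c_n$ on the $n$-th coordinate.

As an $\ip a$-system, $\cY_\tau$ is isomorphic over $\cW$ to the product of $W$ with $\tilde\tau=\tau\times\tau\times\cdots$. So its $a$-invariant sets lie in $\cW$. Hence $\cY_\tau$ is ergodic, and by Lemma~\ref{l:perturb} it is strongly ergodic. The $n$-th projection onto $W\times[0,1]$ commutes with $G$, and with $a$ outside $E_n$. These projections therefore give a $\cW$-embedding of $\cV$ into an ultrapower of $\cY_\tau$.

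Suppose that $\cV$ has a $\cW$-embedding into every $\cY_\tau$. Take a non-zero $f\in L^2(\cV)$ with $\E_\cW f=0$. Choosing $\tau$ mixing, we get
\begin{equation}\label{e:decay}
  \bigl\|\E_\cW\bigl((f\circ a^n)\bar f\bigr)\bigr\|_1\to0\qquad(n\to\infty).
\end{equation}
Now choose $\tau$ weakly mixing and rigid, say $\tau^{n_k}\to1$ with $n_{k+1}-n_k\to\infty$. In the product coordinates, view $f$ as a map $w\mapsto f_w\in L^2([0,1]^\N)$. There are $g\ne0$ and $A\sub W$ of positive measure with $\|f_w-g\|<\|g\|/10$ on $A$. Among any infinitely many of the sets $a^{-n_k}A$, two meet in measure at least $\mu(A)^2/2$. So there are arbitrarily large $n=n_k-n_l$ with $\mu(A\cap a^{-n}A)\ge\mu(A)^2/2$ and $\|g\circ\tilde\tau^n-g\|<\|g\|/10$. On $A\cap a^{-n}A$ we then have $|\ip{f_{a^nw}\circ\tilde\tau^n,f_w}|\ge\|g\|^2/2$, which contradicts \eqref{e:decay}.
\end{proof}

\section{Strongly ergodic products with compact systems}\label{s:compact}

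An ergodic product of strongly ergodic systems need not be strongly ergodic, so the compact group in Theorem~\ref{th:free} must be adapted to $\cX_0$. We use a pair of generators of $\SL_d(\Z)$ that looks more and more amenable as $d$ grows. Such generators are familiar from the study of non-expanding Cayley graphs; see~\cite{LW}.

\begin{prop}\label{p:product}
Suppose that $\Gamma$ surjects onto $\F_2$, and let $\cX_0$ be a separable, strongly ergodic $\Gamma$-system. Then there are infinite, compact, metrizable groups $K_n$ and homomorphisms $\rho_n\colon\Gamma\to K_n$, $n\ge1$, such that the action
\[
  \gamma\bigl(x,(k_n)_n\bigr)=\bigl(\gamma x,(\rho_n(\gamma)k_n)_n\bigr)
\]
on $X_0\times\prod_nK_n$ is strongly ergodic.
\end{prop}
\begin{proof}
Let $a,b$ be the generators of $\F_2$ and write $e_{ij}(t)$ for the elementary matrices. For odd $d\ge3$, send $a$ to the cyclic shift of the basis of $\Z^d$, indexed by $\Z/d\Z$, and send $b$ to $e_{01}(1)$. The elements $a^iba^{-i}$ go to the matrices $e_{i,i+1}(1)$, whose iterated commutators give all the $e_{ij}(1)$. We obtain a surjection $\Gamma\to\SL_d(\Z)$. Let $N_d$ be its kernel.

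The same formulas, with indices in $\Z$, define an action of $\Gamma$ on $\bigoplus_\Z\Z$. Let $N$ be its kernel. The group $\Gamma/N$ is an extension of a locally nilpotent group of unitriangular matrices by $\Z$, so it is amenable. Moreover, each $\gamma\in N$ belongs to $N_d$ for all large $d$. Indeed, the image of $\gamma$ in $\F_2$ has exponent sum zero in $a$, so it is a word in the elements $a^iba^{-i}$ with $|i|\le r$, for some $r$. When $d>2r+2$, these elements satisfy the same relations in the two representations.

Let $U$ be a non-principal ultrafilter on $\N$. Let $\cF$ and $\cF_d$ be the factors of $\cX_0^U$ consisting of the elements fixed by $N$ and by $N_d$, respectively. They are strongly ergodic by (S1). By (S3), $\cF$ is finite, say with $p$ atoms of measure $1/p$.

We claim that some $\cF_d$ is finite. Otherwise each $\cF_d$ is atomless, by ergodicity, and contains an element of measure $1/(2p)$. Every finite subset of $N$ lies in some $N_d$, so a diagonal argument gives a sequence in $\cX_0$ that is almost invariant under $N$ and whose measures tend to $1/(2p)$. This defines an element of $\cF$ of measure $1/(2p)$, which is impossible.

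Fix $d$ such that $\cF_d$ is finite, with $q$ atoms. Finite systems are distal, so $\cF_d\sub\cX_0$ by Theorem~\ref{th:equiv}(iv). Hence, for every $\varepsilon>0$, there are a finite set $Q\sub N_d$ and $\delta>0$ such that
\begin{equation}\label{e:near}
  \min_{B\in\cF_d}\mu(A\triangle B)\le\varepsilon+\delta^{-1}\sum_{\gamma\in Q}\mu(\gamma A\triangle A)
  \qquad\text{for all }A\in\cX_0.
\end{equation}
For otherwise we would find an $N_d$-invariant element of $\cX_0^U$ at distance at least $\varepsilon$ from $\cF_d$.

Let the $K_n$ enumerate the groups $\SL_d(\Z_\ell)$ for the primes $\ell>q$, with the natural homomorphisms $\rho_n$. Write $K=\prod_nK_n$, and $\cK$ for the corresponding system. Let $(A_j)$ be an almost invariant sequence in $X_0\times K$. Since $N_d$ acts trivially on $K$, we can apply \eqref{e:near} to the sections of $A_j$ and integrate over $K$. This gives
\[
  \|1_{A_j}-\E_{\cF_d\otimes\cK}1_{A_j}\|_2\to0.
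\]
It remains to see that $\cF_d\otimes\cK$ has spectral gap. The action on it factors through $\SL_d(\Z)$, which has property~(T) \cite{BHV}, so ergodicity suffices.

The matrices $e_{ij}(q!)$ act trivially on $\cF_d$. They generate a dense subgroup of $K$, because $q!\Z$ is dense in $\prod_{\ell>q}\Z_\ell$ and each $\SL_d(\Z_\ell)$ is generated by elementary matrices. So an invariant element of $\cF_d\otimes\cK$ lies in $\cF_d$, and is therefore trivial.
\end{proof}

\section{Cocycles with sparse defects}\label{s:defects}

Let $\cX$ be a separable system. For $n\ge1$, let $\rho_n\colon\Gamma\to K_n$ be a homomorphism to a compact metrizable group and let $q_n\colon X\to K_n$ be measurable. We define the \emph{defect} $\Delta_n(\gamma,x)\in K_n$ by
\[
  q_n(\gamma x)=\rho_n(\gamma)\,\Delta_n(\gamma,x)\,q_n(x).
\]
The next lemma says that, if the defects are rare and well spread, two copies of $\cX$ in a strongly ergodic system must share some of them.

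\begin{lemma}\label{l:match}
Let $a,b\in\Gamma$, let $E_n\sub X$ have measure $\varepsilon_n>0$ with $\varepsilon_n\to0$, and put $R_n=\{x:\Delta_n(b,x)\ne1\}$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item $\mu\{x:\Delta_n(\gamma,x)\ne1\}\to0$ for every $\gamma$ in a generating set of $\Gamma$.
\item For $M\in\{E_n,aE_n\}$ and $|i|\le1/(5\varepsilon_n)$, we have $\mu(M\cap b^iR_n)\le\varepsilon_n^2$. If moreover $i\neq0$, then $\mu(M\cap b^iM)\le\varepsilon_n^2$ and $\mu(R_n\cap b^iR_n)\le\varepsilon_n^2$.
\end{enumerate}
Let $(Y,\nu)$ be strongly ergodic and let $\pi,\pi'\colon Y\to X$ be factor maps. Then, for all large $n$,
\begin{equation}\label{e:match}
  \nu\{y\in\pi^{-1}E_n:\Delta_n(a,\pi y)=\Delta_n(a,\pi'y)\}>0.
\end{equation}
\end{lemma}
\begin{proof}
Put $u_n(y)=q_n(\pi y)^{-1}q_n(\pi'y)$. The terms $\rho_n(\gamma)$ cancel in $u_n(\gamma y)$, so
\begin{equation}\label{e:u}
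  u_n(\gamma y)=u_n(y)\iff\Delta_n(\gamma,\pi y)=\Delta_n(\gamma,\pi'y).
\end{equation}
By (a), the sequence $u_n^{-1}(B_n)$ is almost invariant for every choice of Borel sets $B_n\sub K_n$. Strong ergodicity and Lemma~\ref{l:atom}, applied to the law of $u_n$, give $\kappa_n\in K_n$ such that the sets $D_n=\{u_n\ne\kappa_n\}$ satisfy $\nu(D_n)\to0$.

Suppose that \eqref{e:match} fails for some $n$ with $\varepsilon_n\le1/40$. We will show that $\nu(D_n)\ge1/320$, which proves the lemma. Write $u=u_n$, $D=D_n$, $\varepsilon=\varepsilon_n$ and $L=\lfloor1/(40\varepsilon)\rfloor$, so that $1/80\le L\varepsilon\le1/40$.

By \eqref{e:u}, for almost every $y\in\pi^{-1}E_n$, one of $y$ and $ay$ lies in $D$. Hence one of the sets $\pi^{-1}E_n$ and $\pi^{-1}(aE_n)$, which we call $M$, satisfies $\nu(M\cap D)\ge\varepsilon/2$. Let $R=\pi^{-1}R_n$ and $R'=(\pi')^{-1}R_n$. Again by \eqref{e:u},
\begin{equation}\label{e:b}
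  u(by)=u(y)\qquad\text{for }y\notin R\cup R'.
\end{equation}
We use this to spread $M\cap D$ along the orbits of $b$, after discarding two small subsets of $M$. First, let
\[
  M_0=\{y\in M: b^iy\notin M\text{ for }0<|i|\le2L,\text{ and }b^iy\notin R\text{ for }|i|\le L\}.
\]
By (b), $\nu(M\setminus M_0)\le(6L+1)\varepsilon^2\le7L\varepsilon^2$. The sets $b^iM_0$ with $|i|\le L$ are pairwise disjoint.

We know nothing about the position of $R'$ relative to $M$, but $R'$ can rarely be close to a point of $M_0$ on both sides. Precisely, let $M_1$ be the set of $y\in M_0$ for which there are $1\le i\le L$ and $0\le j<L$ with $b^{-i}y\in R'$ and $b^jy\in R'$. Send such a point to $b^{-i}y$, with $i$ least possible. This map is injective, by the disjointness just noted, and it preserves measure. Its image is contained in $\bigcup_{1\le k<2L}(R'\cap b^{-k}R')$. So (b) gives $\nu(M_1)\le2L\varepsilon^2$.

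Let $y\in(M_0\setminus M_1)\cap D$. By \eqref{e:b}, either $by,\dots,b^Ly$ all lie in $D$, or $b^{-1}y,\dots,b^{-L}y$ do. Using disjointness once more, we conclude that
\[
  \nu(D)\ge L\,\nu\bigl((M_0\setminus M_1)\cap D\bigr)
  \ge L\varepsilon\bigl(\tfrac12-9L\varepsilon\bigr)\ge\tfrac1{320}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}(ii)]
Let $\Gamma=G*\F_2$, with $\F_2=\ip{a,b}$. Take $K=\prod_nK_n$ and $\rho_n$ from Proposition~\ref{p:product}. Let $\delta$ be given by Lemma~\ref{l:perturb} for the product action on $X=X_0\times K$ and the generating set $G\cup\{a,b\}$. Choose positive integers $L_n$ such that the numbers $\varepsilon_n=1/(5L_n)$ have sum at most $\delta$.

Consider the graph on $X_0$ that joins $x$ to $b^ix$ and to $a^{-1}b^iax$ for $0<|i|\le L_n$. By freeness it has no loops, and its degrees are at most $4L_n$. So it has a Borel coloring with $4L_n+1$ colors \cite{KST}. Inside a color class of largest measure, choose a set $E_n$ of measure $\varepsilon_n$. Then
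\begin{equation}\label{e:disjoint}
  E_n\cap b^iE_n=\emptyset\quad\text{and}\quad aE_n\cap b^iaE_n=\emptyset\qquad(0<|i|\le L_n).
\end{equation}
Let $j_n\colon X_0\to K_n$ be a Borel map that is equal to $1$ outside $E_n$ and sends $E_n$ injectively into $K_n\setminus\{1\}$. It exists because $K_n$ is uncountable. Define a new action on $X$ by leaving $G$ and $b$ unchanged and setting
\[
  a\bigl(x,(k_n)_n\bigr)=\bigl(ax,(\rho_n(a)j_n(x)k_n)_n\bigr).
\]
This is an extension $\cX$ of $\cX_0$ by the group $K$, which acts on the right by automorphisms. By Lemma~\ref{l:perturb}, it has an ergodic component of measure greater than $3/4$. That component is unique, hence $K$-invariant, so it comes from $X_0$ and has full measure. By the same lemma, $\cX$ is strongly ergodic.

Two embeddings of $\cX$ into a strongly ergodic system generate a separable factor $\cY$, so they are given by factor maps $\pi=(x,k)$ and $\pi'=(x',k')$ from $Y$ to $X_0\times K$. Apply Lemma~\ref{l:match} to the coordinate maps $q_n\colon X\to K_n$ and the sets $E_n\times K$. Its hypotheses hold by \eqref{e:disjoint}, since $G$ and $b$ have no defects. For large $n$, we get $j_n(x(y))=j_n(x'(y))\ne1$ on a set of positive measure, and on this set $x(y)=x'(y)$.

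The set $\{x=x'\}$ is invariant, so $x=x'$ almost everywhere. Then $k(y)^{-1}k'(y)$ is invariant, hence constant. Thus $\pi$ and $\pi'$ differ by an element of $K$. In particular, the set of embeddings is empty or a continuous image of $K$, and $\cX$ is weakly distal by Theorem~\ref{th:equiv}.
\end{proof}

\section{Mixing extensions}\label{s:mixing}

An extension $\cZ\sub\cX$ is \emph{relatively mixing} if
\[
  \bigl\|\E_\cZ\bigl((f\circ\gamma)\bar f'\bigr)\bigr\|_1\to0\qquad\text{as }\gamma\to\infty,
\]
for all $f,f'\in L^2(\cX)$ with $\E_\cZ f=0$. The left-hand side is at most $\|f\|_2\|f'\|_2$, so the condition can be checked on total sets, and it passes to increasing unions. It also passes to compositions, as one sees by splitting $f$ along the intermediate factor. For infinite $\Gamma$, a relatively mixing extension of an ergodic system is ergodic, and one of a mixing system is mixing.

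We change the previous construction in two ways. Independent random defects on all the generators will give mixing. To remove the automorphisms, the defects at level $n$ will encode all the previous levels.

\begin{proof}[Proof of Theorem~\ref{th:free}(i)]
Let $S=\{s_1,s_2,\dots\}$ be a free basis of $\Gamma$, finite or infinite, and put $a=s_1$ and $b=s_2$. Take $K_n$ and $\rho_n$ from Proposition~\ref{p:product}. Let $\Omega_n$ be the Bernoulli shift with base $([0,1]\times K_n)^S$. Thus we have maps $(v_s,h_s)\colon\Omega_n\to[0,1]\times K_n$ such that the \emph{coordinates}
\[
  \bigl(v_s(\gamma\omega),h_s(\gamma\omega)\bigr),\qquad(s,\gamma)\in S\times\Gamma,
\]
are independent, each distributed as the product of Lebesgue and Haar measure.

By (S4), the product action on $X=X_0\times\prod_n(\Omega_n\times K_n)$ is strongly ergodic. Let $Q\sub\{s_1,\dots,s_r\}$, with $r\ge2$, and $\delta$ be given by Lemma~\ref{l:perturb}. Choose $\varepsilon_n>0$ with $2\sum_n\varepsilon_n\le\delta$.

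We define an action on $X_n=X_{n-1}\times\Omega_n\times K_n$ by induction. Fix a Borel injection $j_n\colon X_{n-1}\to K_n$ whose image is Haar null and omits $1$. For $x\in X_{n-1}$ and $\omega\in\Omega_n$, let
\[
  \Delta_n(s_i,x,\omega)=
  \begin{cases}
    h_{s_i}(\omega)&\text{if }v_{s_i}(\omega)<\varepsilon_n\text{ or }i>n+r,\\
    j_n(x)&\text{if }i=1\text{ and }v_a(\omega)>1-\varepsilon_n,\\
    1&\text{otherwise,}
  \end{cases}
\]
and for $s\in S$ put
\[
  s(x,\omega,k)=\bigl(sx,s\omega,\rho_n(s)\Delta_n(s,x,\omega)k\bigr).
\]
Let $\cX$ be the inverse limit of these actions, realized on $X$. Each $s\in Q$ acts as in the product action outside a set of measure at most $\delta$.

\emph{Relative mixing.} It is enough to treat each extension $\cX_{n-1}\sub\cX_n$. Bounded functions of $x$ can be taken out of the conditional expectation. So we need only consider
\[
  f=\psi(\omega)\sigma_{ij}(k),\qquad f'=\psi'(\omega)\sigma'_{i'j'}(k),
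\]
where $\psi,\psi'$ are bounded and depend on finitely many coordinates, $\sigma,\sigma'$ are irreducible unitary representations of $K_n$, and either $\sigma$ is non-trivial or $\int\psi=0$. If $\sigma$ and $\sigma'$ are inequivalent, integration over $k$ gives $0$. If both are trivial, we use that $\Omega_n$ is mixing.

Suppose then that $\sigma=\sigma'$ is non-trivial, and write $\gamma(x,\omega,k)=(\gamma x,\gamma\omega,c(\gamma,x,\omega)k)$. By Schur orthogonality, it suffices to show that the matrix
\[
  I(\gamma,x)=\int\psi(\gamma\omega)\overline{\psi'(\omega)}\,\sigma\bigl(c(\gamma,x,\omega)\bigr)\,d\omega
\]
tends to $0$ uniformly in $x$. Let $\gamma$ be a reduced word of length $m$, and fix $x$. Then $c(\gamma,x,\omega)$ is a product of $m$ terms of the form $(\rho_n(s)\Delta_n(s,\gamma'x,\gamma'\omega))^{\pm1}$. Such a term depends only on the coordinate $(s,\gamma')$ of $\omega$. These $m$ coordinates are distinct, since they label the edges of a geodesic in the Cayley tree.

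Condition on the coordinates on which $\psi(\gamma\omega)$ and $\psi'(\omega)$ depend. There are at most $C$ of them, with $C$ independent of $\gamma$, and the generators that they involve lie in a fixed finite set $S_0$. The $m$ terms remain independent. A term whose coordinate was not fixed is Haar distributed with probability at least $\varepsilon_n$, so the expectation of its image under $\sigma$ has norm at most $1-\varepsilon_n$. Therefore
\[
  \|I(\gamma,x)\|\le\|\psi\|_\infty\|\psi'\|_\infty(1-\varepsilon_n)^{m-C}.
\]
Moreover, $I(\gamma,x)=0$ if $\gamma$ involves a generator $s_i\notin S_0$ with $i>n+r$. There are only finitely many words of bounded length in the remaining generators, so $I(\gamma,x)\to0$ as required.

Thus $\cX_0\sub\cX$ is relatively mixing. In particular $\cX$ is ergodic, and by Lemma~\ref{l:perturb} it is strongly ergodic.

\emph{Uniqueness of embeddings.} As before, it suffices to consider two factor maps $\pi,\pi'\colon Y\to X$ with $Y$ standard and strongly ergodic. Write $\pi_n,\pi_n'$ for their projections to $X_n$. Let $q_n\colon X\to K_n$ be the coordinate map. Its defect on the generators is $\Delta_n$. Let $E_n$ be the set where $v_a(\omega_n)>1-\varepsilon_n$. Up to a null set, $R_n$ is the set where $v_b(\omega_n)<\varepsilon_n$.

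Hypothesis (a) of Lemma~\ref{l:match} is clear. The events $b^iE_n$, $b^iaE_n$ and $b^iR_n$ have measure $\varepsilon_n$ and depend on the coordinates $(a,b^{-i})$, $(a,a^{-1}b^{-i})$ and $(b,b^{-i})$, respectively. So (b) holds by independence. Hence, for all large $n$, there is a set of positive measure on which
\[
  \Delta_n(a,\pi'y)=j_n(\pi_{n-1}y).
\]
The image of $j_n$ is Haar null and omits $1$. So, almost everywhere on this set, $\pi'y\in E_n$ and the left-hand side equals $j_n(\pi'_{n-1}y)$. Since $j_n$ is injective, $\pi_{n-1}$ and $\pi'_{n-1}$ agree on a set of positive measure, and hence almost everywhere by ergodicity. Letting $n\to\infty$ gives $\pi=\pi'$. By Theorem~\ref{th:equiv}, $\cX$ is weakly distal.
\end{proof}

Together with Theorem~\ref{th:equiv}, this shows that any separable, strongly ergodic factor can be forced by weak containment.

\begin{cor}
Let $\cX_0$ be a separable, strongly ergodic system of a non-abelian free group. There is a separable, strongly ergodic system $\cX$ such that, for every strongly ergodic $\cY$ with $\cX<_w\cY$, the factor $\acl_\exists^\cY(\emptyset)$ contains a copy of $\cX_0$.
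\end{cor}

\section{Groups with property (T) or infinite center}\label{s:T}

We finish with two situations in which the Bernoulli shift, although strongly ergodic, has no separable, weakly distal extension.

\begin{prop}\label{p:T}
\begin{enumerate}
\item If $\Gamma$ has property~(T), every weakly distal extension of separable systems is distal.
\item If $\Gamma$ has infinite center, a weakly distal system has no non-trivial mixing factor.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\cZ\sub\cX$ be weakly distal and let $\cW$ be the largest distal extension of $\cZ$ in $\cX$. By the Furstenberg--Zimmer theorem \cite[Chapters~9 and~10]{Gl}, $\cX^\infty_\cW$ is ergodic. By property~(T) it is strongly ergodic, so $\cX=\cW$.

(ii) The center acts through the compact group $\Aut(\cX)$, so its orbits in $L^2(\cX)$ are relatively compact. In a mixing factor, the orbit of a function of mean zero tends weakly to $0$. Such a function must therefore vanish.
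\end{proof}

Even for groups with property~(T), the algebraic closure in a \emph{particular} system can be larger than its distal factor. So Theorem~\ref{th:acl}(i) and Corollary~\ref{c:core} cover systems that Theorem~\ref{th:rigidity} does not.

\begin{example}
Let $\Gamma$ be an infinite, torsion-free, hyperbolic group with property~(T). It contains a malnormal free subgroup $H$ of rank $2$ \cite{Ka}, necessarily of infinite index. The shift $\cX$ on $\{0,1\}^{\Gamma/H}$, with the uniform product measure, is weakly mixing and strongly ergodic. The non-amenable group $H$ acts freely on the cosets other than $H$. By spectral gap, the $H$-invariant elements of any ultrapower of $\cX$ are exactly the four sets determined by the coordinate at $H$. Their translates generate $\cX$, so every embedding of $\cX$ into an ultrapower of itself takes values in $\cX$. By Lemma~\ref{l:C-is-acl}, $\cX=\acl_\exists^\cX(\emptyset)$. By Proposition~\ref{p:T}, $\cX$ is not weakly distal.
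\end{example}

\end{document}
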